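\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{pict2e}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{resul}[propo]{Result}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{oprob}[propo]{Open problem}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\mdr}{mdr}

\title[Free and non free arrangements with the same singularities]
{Free and non free conic-line arrangements\\ with the same singularities}
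\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that freeness of complex conic-line arrangements with quasihomogeneous singularities is not a combinatorial property, answering two questions of Schenck and Toh\u{a}neanu. Three mutually tangent circles, together with the tangents at their points of contact, form a free curve if and only if these three points are not collinear. The moduli space of these arrangements is connected, and it contains a free and a non free member with analytically isomorphic singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ac$ be a finite set of lines and smooth conics in the complex projective plane. It has a module of logarithmic derivations $D(\Ac)$, and a combinatorial type which records how the curves intersect; Section \ref{prel} contains the definitions. We call $\Ac$ free if $D(\Ac)$ is a free module. Terao's conjecture predicts that for arrangements of lines, the combinatorial type decides whether this is the case. The corresponding statement for conics and lines is false:

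\begin{theor}[{\cite{ST}}]
There are two conic-line arrangements of the same combinatorial type such that one is free and the other one is not.
\end{theor}

The reason for this failure is local. The exponents of a free curve are determined by its degree and its total Tjurina number, and the two arrangements have different Tjurina numbers. This cannot happen if all singularities are \emph{quasihomogeneous}, as they are for lines. Under this hypothesis the Tjurina number is combinatorial, and the technique of addition and deletion carries over from lines to curves, see \cite{ST} and \cite{STY}. The proper analogue of Terao's conjecture is therefore the subject of the following questions from the concluding remarks of \cite{ST}.

\begin{oprob}[Schenck and Toh\u{a}neanu]\label{probST}
Are there a free and a non free conic-line arrangement of the same combinatorial type
\begin{enumerate}
\item all of whose singularities are quasihomogeneous?
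\item whose singularities are locally isomorphic?
\end{enumerate}
\end{oprob}

\begin{figure}
\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(330,150)(0,0)
\put(75,104.64){\circle{60}}
\put(45,52.68){\circle{60}}
\put(105,52.68){\circle{60}}
\Line(75,5)(75,145)
\Line(14.4,105)(140,32.5)
\Line(135.6,105)(10,32.5)
\put(260,75){\circle{108}}
\put(242,75){\circle{72}}
\put(296,75){\circle{36}}
\Line(206,5)(206,145)
\Line(278,5)(278,145)
\Line(314,5)(314,145)
\end{picture}
\end{center}
\caption{Two arrangements of the same combinatorial type in $\PP^2_\CC$. The left one is free. The right one, an arbelos with three tangents, is not.\label{figure}}
\end{figure}

To our knowledge both questions have remained open. The closest examples that we know are the following. Ziegler \cite{Zi} found line arrangements with the same lattice whose modules of derivations have different resolutions, and recently even the generic splitting type was shown not to be combinatorial \cite{GT}. The arrangements in these pairs are not free. Marchesi and Vall\`es \cite{MV} found a free and a non free line arrangement with the same number of points of each multiplicity, but with different lattices. Tsujie \cite{Ts} has disproved Terao's conjecture over $\mathbb{F}_{121}$. Finally, if singular components are allowed, then the free cuspidal quintic $(yz+x^2)^2y=x^5$ of \cite{DS} degenerates to the non free quintic $y^3z^2=x^5$, which has the same singularities.

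Our approach is the one of Cuntz \cite{Cu}, see also \cite{ACKN}. The free arrangements form an open subset of the moduli space of a lattice \cite{Yu}. In order to leave this subset by a deformation, one needs a free arrangement which is not rigid and whose freeness is not forced by addition. Cuntz found line arrangements of this kind, wrote their moduli spaces as explicit families, and determined the parameters at which the lattice changes. We do the same for conics and lines. Here freeness is lost at parameters where the combinatorial type does not change.

\begin{resul}\label{mainres}
We construct
\begin{enumerate}
\item a combinatorial type $\Tc$ of three lines and three conics with quasihomogeneous singularities, whose moduli space is the complement of six lines in $\PP^2$, such that the non free arrangements are exactly those on a seventh line,
\item a free and a non free arrangement of type $\Tc$, both defined over $\mathbb{Q}$, whose corresponding singularities are analytically isomorphic,
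\item for each $d=24N+3$, $N\ge1$, a connected equisingular family of arrangements of smooth curves of total degree $d$ with quasihomogeneous singularities, which contains free members with exponents $(1,\frac{d-1}2,\frac{d-1}2)$ and non free members with a Jacobian syzygy of degree $\frac d3$.
\end{enumerate}
\end{resul}

These are Theorems \ref{main}, \ref{pair} and \ref{covers}. From the first two parts we get:

\begin{corol}
Both questions in Problem \ref{probST} have the answer yes. Freeness of a conic-line arrangement $\Ac$ with quasihomogeneous singularities is not determined by the homeomorphism type of the pair $(\PP^2,\Ac)$, not even together with the analytic types of the singularities.
\end{corol}

Terao's conjecture for complex line arrangements is not decided by these examples. We do not know whether nine is the smallest possible degree, nor whether there is a conic-line example with only simple or only ordinary singularities.

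\section{Preliminaries}\label{prel}

We work over $\CC$ and put $S=\CC[x,y,z]$. The four lemmas in this section are well known; we include their short proofs.

\begin{defin}
An \emph{arrangement} $\Ac$ is a finite set of smooth curves in $\PP^2$, which we identify with their union. Let $Q\in S$ be its reduced equation and $d=\deg Q$. We put
\begin{align*}
D(\Ac)&=\{\theta\in\Der(S)\mid \theta(Q)\in QS\},\\
D_0(\Ac)&=\{\theta\in\Der(S)\mid \theta(Q)=0\}.
\end{align*}
A derivation is identified with its vector of coefficients, and its degree is the degree of these coefficients. The module $D(\Ac)$ is the direct sum of $D_0(\Ac)$ and the module generated by the Euler derivation. We say that $\Ac$ is \emph{free} with \emph{exponents} $(1,a,b)$ if $D_0(\Ac)\cong S(-a)\oplus S(-b)$. The elements of $D_0(\Ac)$ are the \emph{Jacobian syzygies}, and $\mdr(\Ac)$ is the least degree of a nonzero one.
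\end{defin}

\begin{defin}
Two arrangements have the same \emph{combinatorial type} if there are bijections between their components and between their singular points which preserve degrees, incidences, and all local intersection multiplicities of pairs of components.
\end{defin}

Since all branches are smooth, the combinatorial type determines the topological types of the singularities. In a connected equisingular family of plane curves, the homeomorphism type of $(\PP^2,\Ac)$ is constant by Thom's isotopy lemma, see \cite[Ch.~1]{Di92}.

A singularity is \emph{quasihomogeneous} if it has a weighted homogeneous equation in suitable analytic coordinates. Its Tjurina number is then equal to its Milnor number. We write $\tau(\Ac)$ for the sum of all Tjurina numbers. Nodes, tacnodes and ordinary triple points are quasihomogeneous, with Tjurina numbers $1$, $3$ and $4$. We need one more singularity, Arnold's $J_{10}$.

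\begin{lemma}\label{J10}
Let $a_1,a_2,a_3\in\CC$ be distinct. A germ consisting of three branches $x=a_iz^2+O(z^3)$ is analytically isomorphic to the germ defined by $g=\prod_i(x-a_iz^2)$. In particular it is quasihomogeneous, and its Tjurina number is $10$.
\end{lemma}
\begin{proof}
Give $x,z$ the weights $2,1$. The germ has an equation $g+g'$, where $g$ has degree $6$ and an isolated singularity, and all terms of $g'$ have degree greater than $6$. By \cite[12.6]{AGV}, such a function is equivalent to $g$ plus a linear combination of those elements of a monomial basis of the Milnor algebra of $g$ which have degree greater than $6$. The Poincar\'e polynomial of this algebra is
\[ \frac{(1-s^4)(1-s^5)}{(1-s^2)(1-s)}=(1+s^2)(1+s+s^2+s^3+s^4). \]
So there are no such elements, and the dimension is $10$.
\end{proof}

The next lemma is a form of the criterion of du Plessis and Wall \cite{dPW}. Let $\Ec$ be the sheaf on $\PP^2$ associated with $D_0(\Ac)$. It is reflexive of rank two, hence a vector bundle, and $H^0(\Ec(k))=D_0(\Ac)_k$. Its twist $\Ec(1)$ is the sheaf $T_{\PP^2}(-\log\Ac)$ of logarithmic vector fields.

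\begin{lemma}\label{crit}
\begin{enumerate}
\item If $\Ac$ is free with exponents $(1,a,b)$, then $a+b=d-1$ and $ab=(d-1)^2-\tau(\Ac)$.
\item If $\theta\in D_0(\Ac)$ has degree $r$ and coprime coefficients, then there is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\Oc(-r)\longrightarrow\Ec\longrightarrow\Ic_Z(r+1-d)\longrightarrow0,
\end{equation}
where $Z$ is a finite scheme of length
\[ (d-1)^2-\tau(\Ac)-r(d-1-r). \]
If this number is zero, then $\Ac$ is free with exponents $(1,r,d-1-r)$. If $2r\le d-1$, then $\mdr(\Ac)=r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $\Ec$ is the kernel of the map $\Oc^3\to\Oc(d-1)$ given by the partial derivatives of $Q$, and the cokernel has length $\tau(\Ac)$. Thus $c_1(\Ec)=1-d$ and $c_2(\Ec)=(d-1)^2-\tau(\Ac)$, which proves (1).

In (2), $\theta$ is a section of $\Ec(r)$ with finite zero scheme $Z$. This gives \eqref{seq}, and the length of $Z$ is $c_2(\Ec(r))$. If $Z$ is empty, then \eqref{seq} splits because $H^1(\Oc(k))=0$ for all $k$. If $2r\le d-1$ and $k<r$, then neither of the outer terms of \eqref{seq} has a nonzero section after twisting by $\Oc(k)$.
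\end{proof}

Our derivations come from pencils, as in \cite{Va} and \cite{Di17}.

\begin{lemma}\label{pencil}
Let $G_1,G_2$ be coprime forms of the same degree. The derivation $\theta=\nabla G_1\times\nabla G_2$ annihilates every member of the pencil which they span. With finitely many exceptions, the common zeros in $\PP^2$ of its coefficients lie on multiple components of members of the pencil.
\end{lemma}
\begin{proof}
The first claim is clear. At a common zero the two gradients are linearly dependent, so some member is singular there. By Bertini's theorem, only finitely many members have singular points outside the finite base locus. Each of them has only finitely many singular points outside its multiple components.
\end{proof}

\begin{lemma}\label{pullback}
Let $\pi:Y\to X$ be a finite surjective morphism of smooth varieties which is unramified over the complement of a reduced divisor $\Delta$, and let $\Delta'$ be the reduced preimage of $\Delta$. Then
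\[ T_Y(-\log\Delta')\cong\pi^*T_X(-\log\Delta). \]
\end{lemma}
\begin{proof}
Both sheaves are reflexive, the second one because $\pi$ is flat. The differential of $\pi$ identifies them outside $\Delta'$. At a general point of $\Delta'$ there are analytic coordinates in which $\pi$ is given by $x_1=y_1^e$ and $x_i=y_i$ for $i>1$. Here $y_1\partial_{y_1}$ corresponds to $e\,x_1\partial_{x_1}$. So the identification extends to the complement of a subset of codimension two, and therefore to $Y$.
\end{proof}

\section{Combinatorial types and moduli spaces}\label{modulispace}

From now on $(i,j,k)$ denotes any cyclic permutation of $(1,2,3)$.

\begin{defin}
An arrangement of three lines $L_1,L_2,L_3$ and three conics $C_1,C_2,C_3$ has \emph{type} $\Tc$ if its singular points are the following.
\[
\begin{array}{l|l|c}
\text{points}&\text{components}&\text{pairwise multiplicity}\\ \hline
O&L_1,L_2,L_3&1\\
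P_+,\ P_-&C_1,C_2,C_3&1\\
T_i\quad(i=1,2,3)&L_i,C_j,C_k&2\\
\text{two nodes for each }i&L_i,C_i&1
\end{array}
\]
The \emph{moduli space} $\Vc(\Tc)$ is the set of these arrangements, with numbered components, up to projectivities.
\end{defin}

By Lemma \ref{J10}, every arrangement $\Ac$ of type $\Tc$ has only quasihomogeneous singularities, and
\begin{equation}\label{tau}
d=9,\qquad \tau(\Ac)=3\cdot4+3\cdot10+6=48.
\end{equation}

Let $U$ be the set of all $(c,t)=(c_1,c_2,c_3,t)\in\CC^4$ with
\[ c_1+c_2+c_3=t^2,\qquad c_1c_2c_3(c_1+c_2)(c_2+c_3)(c_3+c_1)\ne0. \]
It is a nonempty Zariski open subset of the affine space with coordinates $c_1,c_2,t$, so it is connected. Put
\begin{align*}
\ell_1&=x,& \ell_2&=y,& \ell_3&=-x-y,\\
f_1&=z-ty,& f_2&=z+tx,& f_3&=z,
\end{align*}
and $q_i=f_i^2+c_i\ell_j\ell_k$. Let $\Ac_{c,t}$ consist of the lines $L_i=\{\ell_i=0\}$ and the conics $C_i=\{q_i=0\}$. The forms $\ell_j,\ell_k,f_i$ are coordinates for each $i$, and the other linear forms are determined by
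\begin{equation}\label{rel}
\ell_1+\ell_2+\ell_3=0,\qquad f_i-f_j=t\ell_k.
\end{equation}
Thus the construction is symmetric under cyclic permutations of the indices. For arbitrary $(c,t)\in\CC^4$, expanding gives
\begin{equation}\label{cubics}
\ell_1q_1+\ell_2q_2+\ell_3q_3=(c_1+c_2+c_3-t^2)\,\ell_1\ell_2\ell_3.
\end{equation}
For $(c,t)\in U$ we also have
\begin{equation}\label{axis}
q_i-q_j=\ell_kh,\qquad\text{where } h=(c_1+c_3)x-(c_2+c_3)y+2tz.
\end{equation}

\begin{propo}\label{moduli}
Up to projectivities, the arrangements of type $\Tc$ are exactly the $\Ac_{c,t}$ with $(c,t)\in U$. The map $\Ac_{c,t}\mapsto(c_1:c_2:c_3)$ identifies $\Vc(\Tc)$ with the complement in $\PP^2$ of the six lines $c_i=0$ and $c_i+c_j=0$. The points $T_1,T_2,T_3$ are collinear if and only if $t=0$.
\end{propo}
\begin{proof}
Let $(c,t)\in U$. The conics are smooth since $c_i\neq0$. The lines meet in $O=(0:0:1)$, which lies on none of the conics. On $L_i$ we have $q_j=q_k=f_j^2$, so $C_j$ and $C_k$ touch $L_i$ in the same point $T_i$. Explicitly,
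\[ T_1=(0:1:0),\qquad T_2=(1:0:0),\qquad T_3=(1:-1:-t). \]
These points are collinear if and only if $t=0$.

The restriction of $q_1$ to $L_1$ is $(z-ty)^2-c_1y^2$. It has two distinct zeros, and its value at $(0,1,0)$ is $c_2+c_3\ne0$. By symmetry, $T_i\notin C_i$ for all $i$, and $L_i$ meets $C_i$ in two points which lie on no other component. In particular the three conics are distinct.

Parametrize $C_3$ by $(c_3u^2:-v^2:c_3uv)$. Then $h$ restricts to
\[ c_3(c_1+c_3)u^2+2tc_3uv+(c_2+c_3)v^2, \]
with discriminant $-4c_1c_2c_3\ne0$. So $h$ has two distinct zeros $P_\pm$ on $C_3$. By \eqref{axis} they lie on all three conics. Hence they differ from the $T_i$ and lie on none of the lines. The conics $C_i,C_j$ are tangent at $T_k$ and meet at $P_\pm$. By B\'ezout's theorem the multiplicities are $2,1,1$, and there is no further common point. Thus $\Ac_{c,t}$ has type $\Tc$.

Conversely, let $\Ac$ have type $\Tc$. Choose equations $\ell_i$ of the concurrent lines $L_i$ with sum zero, and choose a vector $o$ representing $O$. Let $f_i$ be the equation of the line $T_jT_k$ and $q_i$ the equation of $C_i$, normalized by $f_i(o)=q_i(o)=1$. The form $f_i-f_j$ vanishes at $O$ and at $T_k$, so it equals $t_k\ell_k$ for some $t_k\in\CC$. Summing gives $\sum t_k\ell_k=0$, whence $t_1=t_2=t_3=:t$. This is \eqref{rel}, and we take $\ell_1,\ell_2,f_3$ as coordinates.

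On $L_j$, both $q_i$ and $f_i^2$ have a double zero at $T_j$ and the value $1$ at $o$. They thus agree on $L_j$, and likewise on $L_k$. So $q_i=f_i^2+c_i\ell_j\ell_k$, and $c_i\ne0$ because $C_i$ is smooth. Evaluating \eqref{cubics} at $P_+$ gives $c_1+c_2+c_3=t^2$. Now $T_i\notin C_i$ gives $c_j+c_k\ne0$. Hence $\Ac=\Ac_{c,t}$ with $(c,t)\in U$.

The only choices were a common factor of the $\ell_i$ and a factor of $o$. Changing them replaces $(c,t)$ by $(\lambda^2c,\lambda t)$ with an arbitrary $\lambda\in\CC^\times$. Since $c$ determines $t$ up to sign, the orbits of this action on $U$ correspond to the points $(c_1:c_2:c_3)$.
\end{proof}

\begin{remar}
Take three circles in the Euclidean plane which touch each other in three different points $T_i$, and the common tangents at these points. The tangents are the radical axes, so they are concurrent, possibly at infinity. The circles pass through the two circular points $P_\pm$, which lie on no real affine line, and $T_i\notin C_i$. This is all that was used in the converse part of the proof, so the arrangement has type $\Tc$. The case $t=0$ is the arbelos in Figure \ref{figure}.
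\end{remar}

\section{Examples}

\subsection{Arrangements of degree $9$}

We now determine the free members of $\Vc(\Tc)$.

\begin{theor}\label{main}
Let $(c,t)\in U$.
\begin{enumerate}
\item If $c_1+c_2+c_3\ne0$, then $\Ac_{c,t}$ is free with exponents $(1,4,4)$.
\item If $c_1+c_2+c_3=0$, then $\Ac_{c,t}$ is not free and $\mdr(\Ac_{c,t})=3$. There are a point $Z$ and an exact sequence
\[ 0\longrightarrow\Oc(-3)\longrightarrow\Ec\longrightarrow\Ic_Z(-5)\longrightarrow0. \]
\end{enumerate}
\end{theor}
\begin{proof}
By \eqref{tau} we have $(d-1)^2-\tau=16$. So Lemma \ref{crit} shows that the only possible exponents are $(1,4,4)$, and that the length of $Z$ in \eqref{seq} is $(r-4)^2$.

The cubics $G_i=\ell_iq_i$ are pairwise coprime, and their sum is zero by \eqref{cubics}. They thus lie in one pencil. Since $Q=G_1G_2G_3$, the derivation
\[ \theta=\nabla G_1\times\nabla G_2 \]
is an element of degree $4$ of $D_0(\Ac_{c,t})$.

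We look for the nonreduced members of the pencil. At each of the points $O,P_+,P_-$, the curves $G_1=0$ and $G_2=0$ are smooth and meet transversally. Every member therefore passes through these three points and is smooth there. A nonreduced cubic has the form $m^2m'$ with linear forms $m,m'$, and it is singular along $m=0$. If it is a member of the pencil, then $m'$ must vanish at $O$, $P_+$ and $P_-$. Thus $m'$ is a multiple of $h$, and
\[ 0=h(0,0,1)=2t. \]

(1) If $t\ne0$, then all members are reduced. By Lemma \ref{pencil} the coefficients of $\theta$ are coprime, and Lemma \ref{crit} with $r=4$ shows that $\Ac_{c,t}$ is free.

(2) Let $t=0$, and put $\Pi=\ell_1\ell_2\ell_3$. Then $G_i=\ell_iz^2+c_i\Pi$ and $h=c_1y-c_2x$, so
\[ c_1G_2-c_2G_1=z^2h. \]
This is the only nonreduced member, because two different members cannot both be divisible by $h$. We have $\nabla(z^2h)=z\,(-c_2z,c_1z,2h)$. Hence $-c_1\theta=z\theta'$ with
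\[ \theta'=(-c_2z,\,c_1z,\,2h)\times\nabla G_1\in D_0(\Ac_{c,0}). \]
By Lemma \ref{pencil}, the only possible common prime factor of the coefficients of $\theta'$ is $z$. But
\[ \theta'\equiv2c_1h\,(-\partial_y\Pi,\ \partial_x\Pi,\ 0)\not\equiv0\pmod z. \]
So Lemma \ref{crit} applies with $r=3$ and gives the exact sequence and $\mdr(\Ac_{c,0})=3$. A free arrangement with exponents $(1,4,4)$ has no nonzero syzygy of degree $3$. Thus $\Ac_{c,0}$ is not free.
\end{proof}

As in the examples of \cite{Cu}, freeness does not come from addition. Deleting a line leaves an arrangement with $d=8$ and $\tau=36$, and deleting a conic leaves one with $d=7$ and $\tau=26$. By Lemma \ref{crit}(1), neither of them is free.

\begin{theor}\label{pair}
The arrangements
\begin{align*}
\Ac:\quad& xy(x+y)(z^2-3xy)\\
&\qquad\cdot\bigl((z+3x)^2-6x(x+y)\bigr)\bigl((z-3y)^2-6y(x+y)\bigr)=0,\\
\Ac':\quad& xy(x+y)(z^2-2xy)\bigl(z^2-x(x+y)\bigr)\bigl(z^2-y(x+y)\bigr)=0
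\end{align*}
have type $\Tc$, the pairs $(\PP^2,\Ac)$ and $(\PP^2,\Ac')$ are homeomorphic, and corresponding singularities are quasihomogeneous and analytically isomorphic. The arrangement $\Ac$ is free, and $\Ac'$ is not.
\end{theor}
\begin{proof}
These are the arrangements with parameters $(6,6,-3,3)$ and $(1,1,-2,0)$ in $U$. The family over $U$ is connected and equisingular by Proposition \ref{moduli}, and Theorem \ref{main} decides freeness. Nodes and ordinary triple points have no analytic moduli, so it remains to compare the germs at the points $T_i$.

In the chart $y=1$, the branches of $\Ac_{c,t}$ at $T_1$ are
\[ x=0,\qquad x=z^2/c_2+O(z^3),\qquad x=-z^2/c_3. \]
By Lemma \ref{J10} and symmetry, the germ at $T_i$ depends only on the set $\{0,1/c_j,-1/c_k\}$ up to a nonzero factor. These sets are
\[
\begin{array}{c|ccc}
&T_1&T_2&T_3\\ \hline
\Ac&\{0,\frac16,\frac13\}&\{0,-\frac13,-\frac16\}&\{0,\frac16,-\frac16\}\\[3pt]
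\Ac'&\{0,1,\frac12\}&\{0,-\frac12,-1\}&\{0,1,-1\}
\end{array}
\]
and the two sets in each column are proportional.
\end{proof}

The local isomorphisms at $T_1$ and $T_2$ preserve the line and interchange the two conics. For $\Ac'$, the syzygy of degree three is
\begin{align*}
\theta'={}&2x(z^2-x^2-xy+2y^2)\,\partial_x+2y(z^2+2x^2-xy-y^2)\,\partial_y\\
&+z(x^2+4xy+y^2-z^2)\,\partial_z.
\end{align*}

\subsection{Arrangements of degree $24N+3$}

Branched covers turn the drop of $\mdr$ by one into an arbitrarily large drop. Covers are also used for line arrangements in \cite{GT}. Here we have to choose them so that all components remain smooth.

Let $N\ge1$ and $M=4N$. Let $\tilde U$ be the set of all $(\gamma_1,\gamma_2,\gamma_3,t)\in\CC^4$ such that $(c,t)\in U$ for $c_i=-\gamma_i^2$. This is a Zariski open subset of an irreducible quadric, so it is connected. The binary forms
\[ p_1=u^{2N}-v^{2N},\qquad p_2=\sqrt{-1}\,(u^{2N}+v^{2N}),\qquad p_3=2u^Nv^N \]
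satisfy $p_1^2+p_2^2+p_3^2=0$. We may therefore substitute $\ell_i=p_i^2$, which gives
\[ q_i=(f_i-\gamma_ip_jp_k)(f_i+\gamma_ip_jp_k). \]
The six factors have the form $z-s_a(u,v)$, $a=1,\dots,6$, where the $s_a$ are forms of degree $M$. We number them so that $s_1=\gamma_3p_1p_2$. Let $\Bc_{\gamma,t}$ be the curve
\[ uvw\,p_1p_2\prod_{a=2}^6\bigl(w^M+s_1-s_a\bigr)=0 \]
of degree $24N+3$ in the plane with coordinates $u,v,w$.

\begin{theor}\label{covers}
The curves $\Bc_{\gamma,t}$, $(\gamma,t)\in\tilde U$, form an equisingular family of arrangements of $4N+3$ lines and five smooth curves of degree $4N$, with only quasihomogeneous singularities. If $t\ne0$, then $\Bc_{\gamma,t}$ is free with exponents $(1,12N+1,12N+1)$. If $t=0$, then it is not free and $\mdr(\Bc_{\gamma,0})=8N+1$.
\end{theor}
\begin{proof}
As a set, $\Bc_{\gamma,t}$ is the preimage of $\Ac_{c,t}$ under the finite morphism
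\[ \pi:\PP^2\to\PP^2,\qquad (u:v:w)\mapsto(p_1^2:p_2^2:w^M+s_1). \]
The Jacobian determinant is a nonzero constant times $w^{M-1}p_1p_2(uv)^{2N-1}$. So $\pi$ is unramified over the complement of $\Ac_{c,t}$.

We first determine the singularities. The only point over $O$ is $(0:0:1)$. It lies on the $4N+2$ lines $uv\,p_1p_2=0$ and on no other component. Away from this point, $\pi$ factors through the smooth surface
\[ X=\{(u,v,z)\in\CC^3\mid(u,v)\ne0\}/\CC^\times, \]
where $\CC^\times$ acts with weights $1,1,M$. The map $X\to\PP^2\setminus\{O\}$ is the base change of the projection from $O$ along $(u:v)\mapsto(p_1^2:p_2^2)$. It has ramification index $2$ over $L_1$ and $L_2$, index $2N$ over $L_3$, and it is unramified elsewhere. The preimage of $\Ac_{c,t}$ in $X$ consists of $4N+2$ fibres and the six sections $z=s_a$. It has nodes over the nodes and ordinary triple points over $P_\pm$. By Lemma \ref{J10}, its germs over $T_i$ have the form
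\begin{equation}\label{germ}
\xi(\xi^e-a\zeta^2)(\xi^e-b\zeta^2)=0,\qquad ab(a-b)\ne0,
\end{equation}
where $e=2$ for $i=1,2$ and $e=2N$ for $i=3$.

The section $\Sigma=\{z=s_1\}$ lies over $C_3$, and $T_3\notin C_3$. So every singular point on $\Sigma$ is analytically a union of lines through the origin. In particular $\Sigma$ meets the other sections transversally. The forms $s_1-s_a$ therefore have only simple zeros, and the five curves $w^M+s_1-s_a=0$ are smooth.

The map $\PP^2\setminus\{(0:0:1)\}\to X$ is the cyclic cover $z=w^M+s_1$, branched along $\Sigma$. It does not change the germs outside $\Sigma$. A singular germ on $\Sigma$ can be written as $\zeta\prod_\nu(\xi-a_\nu\zeta)=0$ with $\Sigma=\{\zeta=0\}$, and its reduced preimage is $\omega\prod_\nu(\xi-a_\nu\omega^M)=0$ with $\omega^M=\zeta$. All these germs are quasihomogeneous. Their number, their numbers of branches and the orders of contact do not depend on $(\gamma,t)$, so the family is equisingular.

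Now let $\Ec'$ be the sheaf associated with $D_0(\Bc_{\gamma,t})$. By Lemma \ref{pullback} we have $\Ec'(1)\cong\pi^*(\Ec(1))$, and $\pi^*\Oc(1)=\Oc(M)$. If $t\ne0$, then $\Ec(1)\cong\Oc(-3)^2$, so $\Ec'\cong\Oc(-3M-1)^2$. If $t=0$, then Theorem \ref{main} and the flatness of $\pi$ give an exact sequence
\[ 0\longrightarrow\Oc(-2M-1)\longrightarrow\Ec'\longrightarrow\Ic_{\pi^{-1}Z}(-4M-1)\longrightarrow0. \]
Hence $\mdr(\Bc_{\gamma,0})=2M+1$. The Chern classes of $\Ec'$ are the same as for $t\ne0$, so the only possible exponents are $(1,3M+1,3M+1)$. Thus $\Bc_{\gamma,0}$ is not free.
\end{proof}

\begin{remar}
In the weighted homogeneous setting, the tangencies can be removed away from the origin. Take $N=1$ and omit the cyclic cover. The divisor
\[ p_1p_2p_3\prod_{a=1}^6\bigl(z-s_a(u,v)\bigr)=0 \]
consists of twelve smooth surfaces in $\CC^3$. By the description of the germs above, with $e=2$ in \eqref{germ}, it is analytically isomorphic to a hyperplane arrangement near every point except the origin. It is the reduced preimage of the cone over $\Ac_{c,t}$ under the finite, faithfully flat map $(u,v,z)\mapsto(p_1^2,p_2^2,z)$. By Lemma \ref{pullback} and Theorem \ref{main}, it is a free divisor if and only if $t\ne0$.
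\end{remar}

\end{document}
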